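\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ad}{\mathbb A}

\title{Localizations at Eilenberg--Mac Lane spaces\\ and at spaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prze\'zdziecki constructed the localization at a compactly topologized space and expected that it also exists at abelian Eilenberg--Mac Lane spaces. We prove in ZFC that it exists at every Eilenberg--Mac Lane space, at every nilpotent space of finite type, and at arbitrary products of these. This includes all simply connected finite complexes. ZFC does not prove that all the resulting functors are $f$-localizations. For an arbitrary space we show that a proper class of $(\kappa+2)$-strong cardinals $\kappa$ suffices.

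\smallskip
\noindent{\it AMS classification:} 55P60; 55P62; 03E55

\noindent{\it Keywords:} homotopical localization; cohomological localization; $f$-localization
\end{abstract}

\section{Introduction}

The localization at a space $Z$ is the idempotent functor $L_Z$ that inverts exactly the maps which $\map_*(-,Z)$ takes to weak equivalences. It is dual to the $f$-localization of Bousfield and Farjoun \cite{Bo77,Fa}: one prescribes a space to be kept instead of a map to be inverted. The maps to be inverted now form a proper class, so the small object argument does not apply, and the basic problem is whether $L_Z$ exists.

Prze\'zdziecki \cite{Pr} proved that it does when $Z$ is a homotopy retract of a compactly topologized space. This hypothesis excludes every space that has $\ZZ$ among its homotopy groups. He asked whether it can be removed, and singled out the abelian Eilenberg--Mac Lane spaces as a case where existence should hold. That case gives truncated localizations at ordinary cohomology, analogous to Ohkawa's truncated homological localizations \cite{Oh}.

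The general results obtained since then use large cardinals. Existence for all $Z$ follows from Vop\v enka's principle \cite{CSS}, from a proper class of supercompact cardinals \cite{BCMR}, and from the weak Vop\v enka principle \cite{CG}. In ZFC, untruncated cohomological localizations were known to exist for ordinary cohomology and for spectra of finite type, because they are homological \cite{Bo79,Ho}. The case $Z=K(G,1)$ reduces to the category of groups (see \cite{CFT,CSS}).

Here we prove in ZFC that $L_Z$ exists whenever $Z$ is a product of
\begin{itemize}
\item[a)] spaces $K(A,n)$, with $A$ an arbitrary abelian group and $n\ge1$, and
\item[b)] connected spaces $Y$ such that $\pi_nY$ is finitely generated for $n\ge2$ and $\pi_1Y$ acts nilpotently on $\pi_nY\otimes\QQ$ for all large $n$
\end{itemize}
(Theorem \ref{main}). Part a) confirms Prze\'zdziecki's expectation. Part b) covers all nilpotent spaces of finite type, hence all simply connected finite complexes, as well as compact connected Lie groups, their classifying spaces, and all aspherical spaces.

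The method of \cite{Pr} exhibits $L_Z$ as an $f$-localization. That cannot be done here: if there are no measurable cardinals, then $L_{K(\ZZ,n)}$ is not an $f$-localization (Proposition \ref{notf}). We use two other ingredients. The first is a criterion which needs control of small subcomplexes only on the homotopy groups $\pi_k$, $k\ge1$, of mapping spaces, and not on their components (Theorem \ref{criterion}). The second provides this control. It is a nonabelian version, for inverse systems of spaces, of the classical fact that $\Hom(H,\ZZ)=\Ext(H,\ZZ)=0$ forces $H=0$ (Theorem \ref{stein}).

We do not prove existence for every $Z$ in ZFC. For general $Z$ we lower the large cardinal hypothesis to a proper class of $(\kappa+2)$-strong cardinals (Theorem \ref{strong}). We make no claim that this is optimal.

The main theorem is proved in section \ref{sec_main}, arbitrary spaces are treated in section \ref{sec_general}, and section \ref{sec_examples} contains applications. Spaces are pointed simplicial sets, and targets of mapping spaces are Kan complexes. We write $|X|$ for the number of nondegenerate simplices of $X$. Subcomplexes need not contain the basepoint.

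\section{Localizations}

We fix the terminology and record three elementary facts.

\begin{defn}
A map $g:X\to Y$ is a {\em $Z$-equivalence} if $g^*:\map_*(Y,Z)\to\map_*(X,Z)$ is a weak equivalence. A space $T$ is {\em $Z$-local} if every $Z$-equivalence is a $T$-equivalence. A {\em localization of $X$ at $Z$} is a $Z$-equivalence from $X$ to a $Z$-local space.
\end{defn}

If every space has such a localization, then these maps form a coaugmented idempotent functor $L_Z$ on the pointed homotopy category. Its equivalences are the $Z$-equivalences and its local spaces are the $Z$-local spaces. We then say that $L_Z$ {\em exists}.

An {\em extension} of $X$ is an inclusion $X\subseteq B$ which is a $Z$-equivalence. Equivalently, $\map_*(B,Z)\to\map_*(X,Z)$ is a trivial fibration.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] Extensions are closed under pushouts and under unions of chains. The union over $X$ of a set of extensions of $X$ is an extension of each of them.
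\item[(ii)] A Kan complex $T$ is $Z$-local if every map $A\to T$ extends over every extension of $A$.
\item[(iii)] If $Z$ is connected and not contractible, then every extension induces a bijection on $\pi_0$.
\end{itemize}
\end{lem}

\begin{proof}
Trivial fibrations are closed under pullbacks, limits of towers and fibre products. This gives (i).

If $A\subseteq B$ is an extension, then so is the inclusion of $(A\wedge\Delta^n_+)\cup(B\wedge\partial\Delta^n_+)$ in $B\wedge\Delta^n_+$. So under the hypothesis of (ii), $\map_*(B,T)\to\map_*(A,T)$ is a trivial fibration.

For (iii), let $X\subseteq B$ be an extension, so that $\map_*(B/X,Z)$ is contractible. If a component of $B$ misses $X$, then $S^0$ is a retract of $B/X$. If two components of $X$ are joined in $B$, then $S^1$ is a homotopy retract of $B/X$. Thus $Z$ or $\Omega Z$ would be contractible.
\end{proof}

\section{A criterion for existence}

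In this section $Z$ is connected. Let $X\subseteq B$ be an extension and let $X\subseteq B'\subseteq B$. For $\psi:B\to Z$ let $E_\psi(B')$ be the fibre of $\map_*(B',Z)\to\map_*(X,Z)$ over $\psi|X$, pointed by $\psi|B'$. Note that $E_\psi(B)$ is contractible.

\begin{defn}
The subcomplex $B'$ is {\em dense} in $B$ if $\map_*(B,Z)\to\map_*(B',Z)$ is a weak equivalence onto a union of components.
\end{defn}

\begin{lem}\label{dense}
If $\pi_kE_\psi(B')=0$ for all $k\ge1$ and for one $\psi$ in each homotopy class of maps $B\to Z$, then $B'$ is dense.
\end{lem}

\begin{proof}
The composite $\map_*(B,Z)\to\map_*(B',Z)\to\map_*(X,Z)$ is a weak equivalence, so the first map is injective on $\pi_0$. By hypothesis the second map is injective on $\pi_k$ at $\psi|B'$ for $k\ge1$. Hence both maps are bijective on these groups.
\end{proof}

\begin{defn}\label{witness}
The space $Z$ has {\em small witnesses} if for every $X$ there is a cardinal $\mu$ with the following property. For every extension $X\subseteq B$ one can assign to each finite subcomplex $K\subseteq B$ a subcomplex $s(K)\subseteq B$, with $|s(K)|\le\mu$, so that every $s$-closed $B'$ is dense. Here $B'$ is {\em $s$-closed} if $X\subseteq B'\subseteq B$ and $s(K)\subseteq B'$ for every finite $K\subseteq B'$.
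\end{defn}

\begin{lem}\label{products}
A product of connected spaces with small witnesses has small witnesses.
\end{lem}

\begin{proof}
An extension for $\prod Z_j$ is an extension for each $Z_j$. A subcomplex which is dense for each $Z_j$ is dense for the product. So we may take $s(K)=\bigcup_js_j(K)$.
\end{proof}

The next proof is a homotopical counterpart of the use of well-poweredness to construct reflections in ordinary categories, as in \cite{CFT}.

\begin{thm}\label{criterion}
If $Z$ is connected and has small witnesses, then $L_Z$ exists.
\end{thm}

\begin{proof}
We may assume that $Z$ is not contractible. Fix $X$ and an infinite $\mu\ge|X|$ as in Definition \ref{witness}. By Lemma \ref{basic}(iii), $X$ meets every component of each of its extensions. All homotopy groups below are based at vertices of $X$.

Closing under $s$ in countably many steps, we see that every finite subcomplex of an extension $B$ of $X$ lies in a dense $B'$ with $|B'|\le\mu$. Define the {\em type} of $B'\subseteq B$ to be the pair $(B',S)$, where $S\subseteq[B',Z]$ is the image of $[B,Z]$, taken up to isomorphisms of $B'$ which fix $X$. The types form a set. For each type $\tau$ that occurs, choose a realization $B'_\tau\subseteq B_\tau$. Let $W_0$ be the union over $X$ of all the $B_\tau$. It is an extension of $X$.

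\smallskip
{\em Step 1. If $B$ is an extension of $W_0$ and $a\in\pi_kB$, then there is an extension of $B$ in which $a$ comes from $\pi_kW_0$.}

The class $a$ comes from a dense $B'\subseteq B$ with $|B'|\le\mu$, of some type $\tau=(B',S)$. Besides the inclusion we have a second embedding
$$e:B'\cong B'_\tau\subseteq W_0\subseteq B,$$
which is also the identity on $X$. Form $D$ from $B$ by attaching a cylinder on $B'$, relative to $X$, with its ends glued along these two embeddings. In $D$ the class $a$ comes from $W_0$. It remains to check that $D$ is an extension of $B$.

The fibre of $\map_*(D,Z)\to\map_*(B,Z)$ over $\psi$ is the space of paths in $E_\psi(B')$ from $\psi|B'$ to $\psi e$. Let $M_S\subseteq\map_*(B',Z)$ be the union of the components in $S$. Both $\psi|B'$ and $\psi e$ lie in $M_S$, the second because $\psi e$ is a restriction of $\psi|B_\tau$. Since $B'$ is dense, $M_S\to\map_*(X,Z)$ is a trivial fibration. So the two points lie in the same component of $E_\psi(B')$, and that component is contractible. The space of paths is therefore contractible, as required.

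\smallskip
{\em Step 2.} Given $W_n$, use Lemma \ref{basic}(i) to choose an extension $W_{n+1}$ of it which kills every element of $\pi_*W_n$ that dies in some extension of $W_n$. Let $W=\bigcup W_n$. Then $\pi_*W\to\pi_*D$ is injective for every extension $D$ of $W$.

Let $B$ be an extension of $W$. By Step 1 and Lemma \ref{basic}(i) there is a chain of extensions $B=B_0\subseteq B_1\subseteq\cdots$ such that every element of $\pi_*B_n$ comes from $W$ in $B_{n+1}$. Put $B_\infty=\bigcup B_n$. The inclusion $W\subseteq B_\infty$ is bijective on $\pi_0$ and on all homotopy groups, so it is a weak equivalence.

\smallskip
{\em Step 3.} Let $W\subseteq\overline W$ be a weak equivalence to a Kan complex. Given an extension $A\subseteq A'$ and a map $A\to\overline W$, apply Step 2 to the pushout $B=\overline W\cup_AA'$. Then $\overline W\subseteq B_\infty$ is a trivial cofibration, so it has a retraction. Hence the given map extends over $A'$. By Lemma \ref{basic}(ii), $X\to\overline W$ is a localization at $Z$.
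\end{proof}

\section{Inverse systems of spaces of finite type}

Inverse systems are indexed by directed sets of arbitrary cardinality. A system of groups $\{\Gamma_i\}$ is {\em pro-trivial} if for every $i$ there is $j\ge i$ such that $\Gamma_j\to\Gamma_i$ is trivial. A nilpotent space has {\em finite type} if its homotopy groups are finitely generated.

\begin{lem}\label{holim}
Let $\{Y_i\}$ be an inverse system of pointed connected Kan complexes. Suppose that for each $k\ge2$ the system $\{\pi_kY_i\}$ is of one of the following kinds:
\begin{itemize}
\item[(i)] pro-trivial;
\item[(ii)] a system of compact abelian groups and continuous maps;
\item[(iii)] $\{V_i\otimes_\QQ R\}$, for a system $\{V_i\}$ of finite dimensional rational vector spaces and a fixed rational vector space $R$.
\end{itemize}
Then $\pi_k\holim Y_i=\lim\pi_kY_i$ for all $k\ge1$.
\end{lem}

\begin{proof}
In each case $\lim^s\pi_kY_i=0$ for $s\ge1$ and $k\ge 2$. In case (i) this holds because derived limits depend only on the pro-object \cite{Ma}. In the other two cases the system is $\{\Hom(M_i,J)\}$, with $\{M_i\}$ a direct system and $J$ divisible, so $\lim^s=\Ext^s(\colim M_i,J)=0$.

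Hence, for $n\ge2$, the fibre of $\holim P_nY_i\to\holim P_{n-1}Y_i$ is $K(\lim\pi_nY_i,n)$, where $P_n$ is the Postnikov section. The base component of $\holim P_1Y_i$ is $K(\lim\pi_1Y_i,1)$. The claim follows by induction on $n$ and Milnor's exact sequence.
\end{proof}

Put $\Ad=\hat\ZZ\otimes\QQ$. For a finitely generated nilpotent group $\Gamma$ let $\hat\Gamma$ be its profinite completion, $\Gamma_\QQ$ its rationalization, and $\Gamma_\Ad=(\hat\Gamma)_\QQ$. If $\mathfrak g$ is the rational Mal'cev Lie algebra of $\Gamma$, then $\Gamma_\QQ=\exp\mathfrak g$ and $\Gamma_\Ad=\exp(\mathfrak g\otimes\Ad)$, naturally in $\Gamma$.

We use the arithmetic square \cite[Ch.~VI]{BK}, \cite{DDK}. A connected nilpotent space $Y$ of finite type is naturally the homotopy pullback of a diagram $\hat Y\to Y_\Ad\leftarrow Y_\QQ$ of connected spaces. On each homotopy group $\Gamma=\pi_kY$ this diagram induces $\hat\Gamma\to\Gamma_\Ad\leftarrow\Gamma_\QQ$.

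\begin{thm}\label{stein}
Let $\{Y_i\}$ be an inverse system of pointed connected nilpotent spaces of finite type with $\holim Y_i$ contractible.
\begin{itemize}
\item[(i)] For every $k\ge2$ the system $\{\pi_kY_i\}$ is pro-trivial.
\item[(ii)] Suppose there is an integer $c$ such that, for every $i$ and some $j\ge i$, the image of $\pi_1Y_j$ in $(\pi_1Y_i)_\QQ$ has nilpotency class at most $c$. Then $\{\pi_1Y_i\}$ is pro-trivial.
\end{itemize}
\end{thm}

\begin{proof}
Fix $k\ge1$, assuming the hypothesis of (ii) if $k=1$. Put $\Gamma_i=\pi_kY_i$ and
$$\hat G=\lim\hat\Gamma_i,\qquad G_\QQ=\lim(\Gamma_i)_\QQ,\qquad G_\Ad=\lim(\Gamma_i)_\Ad .$$
By Lemma \ref{holim}, these are the $k$-th homotopy groups of $\holim\hat Y_i$, $\holim(Y_i)_\QQ$ and $\holim(Y_i)_\Ad$. The homotopy pullback of these three spaces is $\holim Y_i$, which is contractible. By the Mayer--Vietoris fibre sequence, the map
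$$\hat G\times G_\QQ\to G_\Ad,\qquad(a,u)\mapsto au^{-1},$$
is a bijection. So $\hat G$ and $G_\QQ$ are subgroups of $G_\Ad$ with
$$\hat G\cap G_\QQ=1,\qquad\hat G\,G_\QQ=G_\Ad .$$

The group $G_\Ad$ is uniquely divisible, being a limit of such groups. It is also nilpotent. This is clear for $k\ge2$. For $k=1$, the image of $\mathfrak g_j$ in $\mathfrak g_i$ has class at most $c$ for suitable $j$, so the image of $G_\Ad$ in each $(\Gamma_i)_\Ad$ has class at most $c$.

Let $a\in\hat G$ and $m\ge1$, and write $a^{1/m}=bu$ with $b\in\hat G$ and $u\in G_\QQ$. In a nilpotent group, the elements having a positive power in a given subgroup form a subgroup. Hence $u=b^{-1}a^{1/m}$ has a positive power in $\hat G$. That power lies in $\hat G\cap G_\QQ=1$, so $u=1$ and $a=b^m$. Thus the profinite group $\hat G$ is divisible, and therefore trivial.

It follows that $G_\QQ=G_\Ad$. Let $V=\colim\mathfrak g_i^*$. Taking logarithms, we see that $\Hom(V,\QQ)\to\Hom(V,\Ad)$ is onto, so $V=0$. Thus for each $i$ the map $\mathfrak g_j\to\mathfrak g_i$ is zero for all large $j$. For these $j$ the image of $\Gamma_j$ in $\Gamma_i\subseteq\hat\Gamma_i$ is finite, so it equals the image of $\hat\Gamma_j$. By compactness the intersection of these finite groups is the image of $\hat G$, which is trivial. Hence one of them is trivial.
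\end{proof}

\section{Localizations at a space}\label{sec_main}

In this section we show that the spaces listed in the introduction have small witnesses. We begin with Eilenberg--Mac Lane spaces. The following lemma is the algebraic fact behind Bousfield's treatment of ordinary cohomology \cite{Bo79}.

\begin{lem}\label{pure}
Let $H$ and $A$ be abelian groups with $\Hom(H,A)=\Ext(H,A)=0$. Then the same holds for every pure subgroup of $H$.
\end{lem}

\begin{proof}
Let $k$ range over the prime fields. A complex $N$ of abelian groups is acyclic if and only if $\RHom(k,N)=0$ for all $k$; to see this use $0\to\ZZ\to\QQ\to\QQ/\ZZ\to0$. We have
$$\RHom(k,\RHom(H,A))=\RHom(H\otimes^Lk,A),$$
and $H\otimes^Lk$ is a sum of shifts of $k$. So $\RHom(H,A)=0$ if and only if $H\otimes^Lk=0$ for every $k$ with $\RHom(k,A)\ne0$. The condition $H\otimes^Lk=0$ says that $H$ is torsion if $k=\QQ$, and that $H$ is uniquely $p$-divisible if $k=\ZZ/p$. Both properties pass to pure subgroups.
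\end{proof}

\begin{prop}\label{EM}
For every abelian group $A$ and every $n\ge1$, the space $K(A,n)$ has small witnesses.
\end{prop}

\begin{proof}
Let $X\subseteq B$ be an extension. For $X\subseteq B'\subseteq B$ we have $\pi_kE_\psi(B')=H^{n-k}(B',X;A)$. In particular $H^i(B,X;A)=0$ for $i\le n$. By universal coefficients,
$$\Hom(H_j(B,X),A)=\Ext(H_j(B,X),A)=0\qquad\text{for }j\le n-1 .$$

For a finite $K$ the group $H_*(X\cup K,X)$ is countable. So we can choose a countable $s(K)\supseteq K$ with the following property: each class in $H_*(X\cup K,X)$ which becomes zero, or divisible by an integer $m$, in $H_*(B,X)$ already does so in $H_*(X\cup s(K),X)$.

If $B'$ is $s$-closed, then $H_j(B',X)$ is a pure subgroup of $H_j(B,X)$. Lemma \ref{pure} gives $H^i(B',X;A)=0$ for $i\le n-1$. By Lemma \ref{dense}, $B'$ is dense.
\end{proof}

\begin{defn}
A connected space $Z$ is {\em admissible} if $\pi_nZ$ is finitely generated for all $n\ge2$, and $\pi_1Z$ acts nilpotently on $\pi_nZ\otimes\QQ$ for all but finitely many $n$.
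\end{defn}

In the next three lemmas $Z$ is admissible and not contractible, $X\subseteq B$ is an extension, and $\psi:B\to Z$ is a map. Cohomology with coefficients in $\pi_nZ$ is twisted by $\psi$.

Let $I$ be the set of finite subcomplexes $K\subseteq B$ such that every component of $X\cup K$ meets $X$. It is closed under finite unions. By Lemma \ref{basic}(iii), every finite subcomplex of $B$ lies in a member of $I$. For $K\in I$ let $Y_K$ be the base component of $E_\psi(X\cup K)$.

If $B'$ contains $X$ and is the union of $X$ and the members of $I$ which it contains, then $E_\psi(B')\simeq\holim_{K\subseteq B'}E_\psi(X\cup K)$. Therefore
\begin{equation}\label{components}
\holim_{K\subseteq B'}Y_K\ \text{ is equivalent to a union of components of }E_\psi(B'),
\end{equation}
including the base component. In particular $\holim_{K\in I}Y_K$ is contractible.

\begin{lem}\label{tower}
Each $Y_K$ is nilpotent of finite type. There is a tower $\{Y_K^n\}_{n\ge1}$ under $Y_K$, natural in $K$, with the following properties. The space $Y^1_K$ is contractible, and $\pi_kY_K=\pi_kY_K^n$ for $n>k+\dim K$. For $n\ge2$ there are natural exact sequences
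$$H^{n-1}(X\cup K,X;\pi_nZ)\to\pi_1Y^n_K\to\pi_1Y^{n-1}_K$$
in which the first map has central image.
\end{lem}

\begin{proof}
Define $Y^n_K$ in the same way as $Y_K$, with $P_nZ$ in place of $Z$. Since $X$ meets every component of $X\cup K$, the space of maps to $K(\pi_1Z,1)$ extending a given map on $X$ is homotopy discrete. So $Y^1_K$ is contractible.

For $n\ge2$, the twisted $k$-invariant of $P_nZ\to P_{n-1}Z$ exhibits $Y^n_K$ as a component of the homotopy fibre of a natural map $Y_K^{n-1}\to T^n_K$. Here $T^n_K$ is a space of sections of a bundle of Eilenberg--Mac Lane spaces, and
$$\pi_jT^n_K=H^{n+1-j}(X\cup K,X;\pi_nZ).$$
These groups are finitely generated, and they vanish for $n+1-j>\dim K$. A component of the homotopy fibre of a map from a nilpotent space is nilpotent \cite[II.2.2]{HMR}. All the claims now follow from the long exact sequences of these fibrations.
\end{proof}

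\begin{lem}\label{rational}
If $\pi_nZ\otimes\QQ\ne0$ for infinitely many $n\ge2$, then $H_*(B,X;\QQ)=0$.
\end{lem}

\begin{proof}
Take $\psi$ to be the constant map, and put $C_K=(X\cup K)/X$. Then $\pi_kY_K=[\Sigma^kC_K,Z]$. The base component of $\Omega Z$ is rationally a product of Eilenberg--Mac Lane spaces. So for $k\ge2$ we have, naturally in $K$,
$$\pi_kY_K\otimes\QQ=\bigoplus_{n\ge2}H^{n-k}(X\cup K,X;\pi_nZ\otimes\QQ).$$
This system is pro-trivial by Lemma \ref{tower} and Theorem \ref{stein}(i). Dualizing and passing to the colimit, we get $H_j(B,X;\QQ)=0$ for $j\le n-2$ whenever $\pi_nZ\otimes\QQ\ne0$.
\end{proof}

\begin{lem}\label{protrivial}
For every $\psi$ and every $k\ge1$, the system $\{\pi_kY_K\}_{K\in I}$ is pro-trivial.
\end{lem}

\begin{proof}
By Theorem \ref{stein} it suffices to verify the hypothesis of part (ii) of that theorem. We first show that there is $N\ge1$ such that
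\begin{equation}\label{vanish}
\{H^{n-1}(X\cup K,X;\pi_nZ\otimes\QQ)\}_{K\in I}\ \text{ is pro-trivial for all }n>N .
\end{equation}
This is clear if $\pi_nZ\otimes\QQ=0$ for large $n$. Otherwise $H_*(B,X;\QQ)=0$ by Lemma \ref{rational}. For large $n$ the module $M=\pi_nZ\otimes\QQ$ has a finite filtration with trivial quotients, so $H_*(B,X;M^*)=0$. This homology is the colimit of the finite dimensional spaces $H_*(X\cup K,X;M^*)$. Dualizing gives (\ref{vanish}).

By Lemma \ref{tower}, $\pi_1Y^N_K$ has class at most $N$. For $n\ge N$ let $R^n_K$ be the kernel of $\pi_1Y^n_K\to\pi_1Y^N_K$. Then $R^N_K=1$, and for $n>N$ there are natural exact sequences
$$H^{n-1}(X\cup K,X;\pi_nZ)\to R^n_K\to R^{n-1}_K .$$
Rationalization of nilpotent groups is exact. By (\ref{vanish}) and induction, the system $\{(R^n_K)_\QQ\}_{K\in I}$ is pro-trivial for each $n\ge N$.

Given $K$, choose $n\ge N$ with $\pi_1Y_K=\pi_1Y^n_K$. Then choose $K'\supseteq K$ such that $R^n_{K'}\to(R^n_K)_\QQ$ is trivial. The map $\pi_1Y_{K'}\to(\pi_1Y_K)_\QQ$ factors through $\pi_1Y^n_{K'}/R^n_{K'}$. This group embeds in $\pi_1Y^N_{K'}$, so it has class at most $N$.
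\end{proof}

\begin{prop}\label{admissible}
Every admissible space has small witnesses.
\end{prop}

\begin{proof}
We may assume that $Z$ is not contractible. Let $\mu$ be infinite and at least the cardinality of $[X,Z]$. Given an extension $X\subseteq B$, choose one map $\psi$ in each class of $[B,Z]\cong[X,Z]$.

For a finite $K\notin I$, let $s(K)$ be a member of $I$ containing $K$. For $K\in I$, use Lemma \ref{protrivial} to choose, for each chosen $\psi$ and each $k\ge1$, some $K'\supseteq K$ in $I$ with $\pi_kY_{K'}\to\pi_kY_K$ trivial. Let $s(K)$ be the union of these $K'$. Then $|s(K)|\le\mu$.

Let $B'$ be $s$-closed. It is the union of $X$ and the members of $I$ which it contains, and the systems $\{\pi_kY_K\}_{K\subseteq B'}$ are pro-trivial. By Lemma \ref{holim} and (\ref{components}), $\pi_kE_\psi(B')=0$ for all $k\ge1$. By Lemma \ref{dense}, $B'$ is dense.
\end{proof}

We can now prove the main theorem.

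\begin{thm}\label{main}
Let $Z$ be a product of a set of spaces, each of which is either admissible or of the form $K(A,n)$ with $A$ abelian and $n\ge1$. Then $L_Z$ exists.
\end{thm}

\begin{proof}
By Propositions \ref{EM} and \ref{admissible} and Lemma \ref{products}, $Z$ has small witnesses. Apply Theorem \ref{criterion}.
\end{proof}

It may be useful to note where the hypotheses enter. Finite generation of the homotopy groups gives the arithmetic square. The nilpotence of the action is used only in (\ref{vanish}), to bound the class of the groups $(\pi_1Y_K)_\QQ$. We do not know whether that bound can be dropped from Theorem \ref{stein}(ii). If it can, then $L_Z$ exists for every connected $Z$ with finitely generated higher homotopy groups.

\section{Localizations at an arbitrary space}\label{sec_general}

In this section $Z$ is any pointed Kan complex. A cardinal $\kappa$ is {\em $(\kappa+2)$-strong} if it is the critical point of an elementary embedding $j:V\to M$, with $M$ transitive and $V_{\kappa+2}\subseteq M$. Such a cardinal is measurable, and the notion is much weaker than supercompactness \cite{Ka}.

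We dualize the small object argument and show that it stops at $\kappa$. The tower resembles that of Dror and Dwyer \cite{DD}. The idea of mapping a limit back into its image under $j$ comes from Wilson's work on the weak Vop\v enka principle \cite{Wi}; see also \cite{BW}.

\begin{thm}\label{strong}
If $\kappa$ is $(\kappa+2)$-strong and $X,Z\in V_\kappa$, then $X$ has a localization at $Z$. Hence, if there is a proper class of such cardinals, $L_Z$ exists for every $Z$.
\end{thm}

\begin{proof}
For $n\ge0$ let $p_n:Z^{\Delta^n}\to Z^{\partial\Delta^n}$ be the restriction map. By adjunction, a map which has the left lifting property with respect to all the $p_n$ is a $Z$-equivalence, and every extension has this property.

Define a tower of maps $\eta_\alpha:X\to T_\alpha$ for $\alpha\le\kappa$. Put $T_0=*$, and take limits at limit ordinals. Given $\eta_\alpha$, let $\sigma$ range over all commutative squares
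$$\begin{array}{ccc}
X&\longrightarrow&Z^{\Delta^{n(\sigma)}}\\
\downarrow&&\downarrow\\
T_\alpha&\longrightarrow&Z^{\partial\Delta^{n(\sigma)}} .
\end{array}$$
Let $T_{\alpha+1}\to T_\alpha$ be the pullback of $\prod_\sigma p_{n(\sigma)}$ along the bottom maps, and define $\eta_{\alpha+1}$ by the top maps. Each $T_\alpha\to*$ has the right lifting property with respect to all extensions. So $T_\alpha$ is a Kan complex, and it is $Z$-local by Lemma \ref{basic}(ii). We show that $\eta_\kappa$ is a $Z$-equivalence.

Since $\kappa$ is inaccessible, $T_\alpha\in V_\kappa$ for $\alpha<\kappa$. The embedding $j$ fixes $X$, $Z$ and these $T_\alpha$. By elementarity, $j$ takes our tower to the tower $\{T'_\alpha\}_{\alpha\le j(\kappa)}$ constructed in $M$ from the same $X$ and $Z$, and $T'_\alpha=T_\alpha$ for $\alpha<\kappa$. A simplex of $T_\kappa$ is a sequence $t=(t_\alpha)_{\alpha<\kappa}$, which is an element of $V_{\kappa+1}\subseteq M$. Hence also $T'_\kappa=T_\kappa$.

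The assignment $t\mapsto j(t)$ is a simplicial map $T_\kappa\to T'_{j(\kappa)}$ under $X$. For $\alpha<\kappa$ we have $j(t)_\alpha=j(t_\alpha)=t_\alpha$. Projecting to stage $\kappa+1$, we obtain a section $\iota$ of $T'_{\kappa+1}\to T_\kappa$ under $X$.

Now let $\sigma$ be a square from $\eta_\kappa$ to $p_n$. It is coded by a subset of $V_{\kappa+1}$, so it belongs to $M$. It is therefore one of the squares used to construct $T'_{\kappa+1}$. The corresponding projection $T'_{\kappa+1}\to Z^{\Delta^n}$, composed with $\iota$, is a lift in $\sigma$.
\end{proof}

\section{Applications and Examples}\label{sec_examples}

Theorem \ref{main} gives, in ZFC, the localizations at the following spaces and at all their products:
\begin{itemize}
\item[a)] Eilenberg--Mac Lane spaces $K(G,n)$, $n\ge1$;
\item[b)] connected nilpotent spaces of finite type;
\item[c)] connected spaces with finitely generated higher homotopy groups, all but finitely many of them finite, and with arbitrary fundamental group.
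\end{itemize}

Our first application is to truncated cohomology theories.

\begin{cor}
Let $h^*$ be ordinary cohomology with coefficients in any abelian group, or a representable cohomology theory with finitely generated coefficient groups. For every integer $n$, connected spaces have a localization with respect to the maps that induce isomorphisms on $\tilde h^i$ for all $i\le n$.
\end{cor}

\begin{proof}
Let $Z$ be the base component of the $n$-th space of the representing $\Omega$-spectrum. For connected $X$ we have $\pi_k\map_*(X,Z)=\tilde h^{n-k}(X)$ for $k\ge0$. The space $Z$ is contractible, or a $K(A,n)$, or a simple space of finite type, so Theorem \ref{main} applies.
\end{proof}

The next statement shows that ZFC does not prove all these functors to be $f$-localizations. For $n=1$ the argument is due to Casacuberta, Scevenels and Smith \cite{CSS}, and it carries over to every $n$.

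\begin{prop}\label{notf}
If there are no measurable cardinals, then for every $n\ge1$ the functor $L_{K(\ZZ,n)}$ is not an $f$-localization.
\end{prop}

\begin{proof}
Put $Z=K(\ZZ,n)$ and suppose that $L_Z=L_f$. Let $\kappa$ be an uncountable regular cardinal larger than the source and the target of $f$. Then $f$-local spaces are closed under $\kappa$-filtered colimits.

Let $G$ be the quotient of $\ZZ^\kappa$ by the sequences of bounded support, so that $G=\colim_{\alpha<\kappa}\ZZ^{[\alpha,\kappa)}$. Then $K(G,n)$ is a $\kappa$-filtered colimit of powers of $Z$, so it is $Z$-local. By \L o\'s's theorem \cite[\S94]{Fu} we have $\Hom(G,\ZZ)=0$, so $K(G,n)\to*$ is a $Z$-equivalence. Hence $K(G,n)$ is contractible. This is false, since $G\ne0$.
\end{proof}

We finish with an example of how the new functors act. It is an integral form of a phenomenon found by Neisendorfer \cite{Ne}.

\begin{example}
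Let $Z$ be the product of Kan models of all simply connected finite complexes. We claim that $L_Z$ takes the $3$-connected cover $S^3\langle3\rangle$ to the homotopy fibre $F$ of $S^3\to K(\QQ,3)$.

The factor $S^2\vee S^2$ has rational homotopy in infinitely many degrees. By Lemma \ref{rational}, every $Z$-equivalence is a rational homology equivalence. So $K(\QQ,3)$ is $Z$-local, and hence so is $F$.

The map $S^3\langle3\rangle\to F$ has homotopy fibre $K(\QQ/\ZZ,1)$. By Miller's theorem \cite{Mi}, $\map_*(K(\QQ/\ZZ,1),Z)$ is contractible. A map of connected spaces whose homotopy fibre has this property is a $Z$-equivalence \cite[1.H]{Fa}. This proves the claim. In particular, $\pi_2L_Z(S^3\langle3\rangle)=\QQ/\ZZ$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCMR} J. Bagaria, C. Casacuberta, A. R. D. Mathias and J. Rosick\'y, Definable orthogonality classes in accessible categories are small, J. Eur. Math. Soc. 17 (2015), 549--589.

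\bibitem{BW} J. Bagaria and T. M. Wilson, The weak Vop\v enka principle for definable classes of structures, J. Symb. Log. 88 (2023).

\bibitem{Bo77} A. K. Bousfield, Constructions of factorization systems in categories, J. Pure Appl. Algebra 9 (1977), 207--220.

\bibitem{Bo79} A. K. Bousfield, Cohomological localizations of spaces and spectra, unpublished manuscript, 1979.

\bibitem{BK} A. K. Bousfield and D. M. Kan, Homotopy Limits, Completions and Localizations, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CFT} C. Casacuberta, A. Frei and G. C. Tan, Extending localization functors, J. Pure Appl. Algebra 103 (1995), 149--165.

\bibitem{CG} C. Casacuberta and J. J. Guti\'errez, Homotopy reflectivity is equivalent to the weak Vop\v enka principle, arXiv:2410.21244.

\bibitem{CSS} C. Casacuberta, D. Scevenels and J. H. Smith, Implications of large-cardinal principles in homotopical localization, Adv. Math. 197 (2005), 120--139.

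\bibitem{DD} E. Dror and W. G. Dwyer, A long homology localization tower, Comment. Math. Helv. 52 (1977), 185--210.

\bibitem{DDK} E. Dror, W. G. Dwyer and D. M. Kan, An arithmetic square for virtually nilpotent spaces, Illinois J. Math. 21 (1977), 242--254.

\bibitem{Fa} E. Dror Farjoun, Cellular Spaces, Null Spaces and Homotopy Localization, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Fu} L. Fuchs, Infinite Abelian Groups, Vol.~II, Academic Press, 1973.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, Localization of Nilpotent Groups and Spaces, North-Holland, 1975.

\bibitem{Ho} M. Hovey, Cohomological Bousfield classes, J. Pure Appl. Algebra 103 (1995), 45--59.

\bibitem{Ka} A. Kanamori, The Higher Infinite, 2nd ed., Springer, 2003.

\bibitem{Ma} S. Marde\v si\'c, Strong Shape and Homology, Springer, 2000.

\bibitem{Mi} H. Miller, The Sullivan conjecture on maps from classifying spaces, Ann. of Math. 120 (1984), 39--87.

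\bibitem{Ne} J. A. Neisendorfer, Localization and connected covers of finite complexes, Contemp. Math. 181 (1995), 385--390.

\bibitem{Oh} T. Ohkawa, A remark on homology localization, Hiroshima Math. J. 28 (1998).

\bibitem{Pr} A. J. Prze\'zdziecki, Homotopical localizations at a space, Topology Appl. 126 (2002), 131--143.

\bibitem{Wi} T. M. Wilson, Weak Vop\v enka's Principle does not imply Vop\v enka's Principle, arXiv:1909.09333.

\end{thebibliography}

\end{document}
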